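\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ch}{\check{H}}
\newcommand{\crd}{\operatorname{Card}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\mcid}{\operatorname{mcid}}
\newcommand{\smcid}{\operatorname{smcid}}

\title[A short proof of the Hirshberg--Phillips bound]
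{A short proof of the Hirshberg--Phillips lower bound
for the radius of comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary action $T$ of a countable amenable group $G$ on a compact
metrizable space $X$, Hirshberg and Phillips bounded the radius of comparison
of $C(X) \rtimes_T G$ from below in terms of mean cohomological independence
dimension. We give a short proof of their theorem, including the strict
inequality for simple crossed products. The required vector bundle is pulled
back from a sphere, and a single finite matrix turns a Cuntz subequivalence
into an embedding of bundles. The same argument proves their symmetric bound
and, applied to a line bundle, gives
\[
\rc (C(X) \rtimes_T G) \geq \tfrac{1}{2} \mcid (T; \Q) - 2.
\]
\end{abstract}

\maketitle

Mean dimension (\cite{Gromov, LW}) counts the parameters needed, per group
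element, to describe an orbit of an action of an amenable group. The radius of
comparison (\cite{Toms}) is a dimension-like invariant of a unital
$C^*$-algebra $A$. For positive $a, b \in M_{\infty}(A)$, write $a \precsim b$
if $a$ is a norm limit of elements $c^* b c$, and for a tracial state $\tau$ put
$d_{\tau}(a) = \lim_j (\tau \otimes \mathrm{Tr})(a^{1/j})$. Then $\rc(A)$ is the
infimum of those $r > 0$ for which the inequalities
$d_{\tau}(a) + r < d_{\tau}(b)$, taken over all $\tau$, force $a \precsim b$.
(Our algebras are nuclear, so quasitraces add nothing, by \cite{Haagerup}.)

Giol and Kerr (\cite{GK}) linked the two invariants through examples, and
Phillips and Toms conjectured that $\rc (C(X) \rtimes_T G) = \frac12 \mdim(T)$
for free minimal actions. Niu (\cite{Niu}) proved the upper bound for
$G = \Z^d$. For the lower bound, Hirshberg and Phillips (\cite{HP}) introduced
invariants $\mcid_k(T; \Q) \leq \mdim(T)$, one for each even $k$. Their main
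theorem, Theorem~3.3 of \cite{HP}, states that for every action
\begin{equation}\label{Eq_Main}
\rc (C(X) \rtimes_T G) \geq m - k/2,
\end{equation}
where $m$ is the greatest integer less than $\mcid_k(T; \Q)$, and that the
inequality is strict if the crossed product is simple.

Recently, OpenAI (\cite{OAI}) proved the conjecture for $G = \Z$, and Elliott
and Niu (\cite{EN26}) extended the lower bound $\frac12 \mdim(T)$ to free minimal
actions with the uniform Rokhlin property. These results imply~(\ref{Eq_Main})
for the actions they cover. They rest on a compression theorem whose proof uses
complex cobordism, and they do not treat general actions.

The purpose of this note is to prove the theorem of \cite{HP} in full by a short
argument. We keep the plan of \cite{HP}, which has its roots in
\cite{Villadsen, GK, EN13}: realize a cohomology class as a Chern class, and
show that a sum of translates of the bundle fits in no small trivial bundle.
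The two steps which take most of the work there are replaced.

First, the bundle is built in \cite{HP} from a rational Eilenberg--MacLane
space, the Chern character, and the Newton polynomials. We observe that a
multiple of the class in question always comes from the sphere $S^k$, so that
one can pull back the Bott bundle. (Bundles on even spheres already appear in
the lower bounds of \cite{Toms}.) Second, the crossed product is cut down to a
matrix algebra in \cite{HP} by an approximately central function. This requires
two F{\o}lner sets, commutator estimates, and a trimming of the independent set.
None of that is needed, since an element of the algebraic crossed product
already sends vectors supported in a finite set $K$ to vectors supported in
$SK$, for a fixed finite set $S$. For $G = \Z$, this use of finite propagation
appears in Section~3 of \cite{OAI}. So does the other device in
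Lemma~\ref{L_Embed}, a linear map which is injective on sparse vectors (see also
Lemma~2.1 of \cite{EN26}). We need that device only for the strict inequality,
which we obtain for all minimal actions.

Section~\ref{S_Def} recalls the definitions. Section~\ref{S_LB} contains the
entire proof of the main theorem, and uses no result of \cite{HP}. The later
sections are supplements. Section~\ref{S_Symm} derives the second lower bound of
\cite{HP}, Section~\ref{S_Line} removes the dependence of the loss on $k$, and
Section~\ref{S_CR} states a question.

\section{Mean cohomological independence dimension}\label{S_Def}

We fix a countable amenable group $G$, a nonempty compact metrizable space $X$,
and an action $T$ of $G$ on $X$. Set $A = C(X) \rtimes_T G$, with standard
unitaries $u_g$ satisfying $u_g f u_g^* = f \circ T_g^{-1}$. Vector bundles are
complex and have constant rank. Cohomology is rational \v{C}ech cohomology, and
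products of classes are cup products.

A nonempty finite set $F \subset G$ is \emph{$(G_0, \delta)$-invariant} if
$\crd (gF \cap F) > (1 - \delta) \crd(F)$ for all $g \in G_0$. In that case,
\begin{equation}\label{Eq_Folner}
\crd (G_0 F) \leq \bigl( 1 + \delta \crd(G_0) \bigr) \crd(F).
\end{equation}
We say that \emph{arbitrarily invariant} sets $F$ have a property if, for every
finite $G_0 \subset G$ and every $\delta > 0$, some $(G_0, \delta)$-invariant
set has it.

\begin{Notation}
Let $Y \subset X$ be closed and let $K \subset G$ be finite. Put
$Y_K = \bigcap_{g \in K} T_g^{-1}(Y)$. For a class $\eta$ on $Y$ and $g \in K$,
write $\eta_g$ for the restriction of $T_g^*(\eta)$ to $Y_K$. For a vector
bundle $E$ over $Y$, put
\[
E_K = \bigoplus_{g \in K} T_g^*(E) |_{Y_K}.
\]
Let $\emb(E_K)$ be the least $N \geq 0$ for which there is a fiberwise
injective bundle map $E_K \to Y_K \times \C^N$.
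\end{Notation}

Let $\cU$ be a finite cover of $Y$ by open subsets of $X$. Its order is one less
than the largest number of members with a common point, and $\calD_Y(\cU)$ is
the least order of such a cover of $Y$ which refines $\cU$. The classes in
$\ch^k(Y; \Q)$ represented by cocycles of the cover
$\{ U \cap Y \mid U \in \cU \}$ form a subgroup $\ch^k(Y; \cU; \Q)$.

\begin{Def}[Definition~1.11 of \cite{HP}]\label{D_mcid}
Let $k \geq 0$ be even. Call $d > 0$ \emph{$k$-admissible} if there are a closed
set $Y \subset X$, a cover $\cU$ as above with
$\calD_Y(\cU) \in \{ k, k + 1 \}$, and $\eta \in \ch^k(Y; \cU; \Q)$, such that
arbitrarily invariant sets $F$ have subsets $K$ with
\begin{equation}\label{Eq_Indep}
\prod_{g \in K} \eta_g \neq 0
\qquad \text{and} \qquad
k \crd(K) > d \crd(F).
\end{equation}
Then $\mcid_k(T; \Q)$ is the supremum of the $k$-admissible numbers, or $0$ if
there are none, and $\mcid(T; \Q) = \sup_k \mcid_k(T; \Q)$.
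\end{Def}

Since $K \subset F$, every $k$-admissible number is less than $k$.

\section{Lower bounds for the radius of comparison}\label{S_LB}

We use the rational Chern classes of vector bundles over compact spaces
(Section~V.3 of \cite{Karoubi}). They are natural, the total class $c(E)$ takes
direct sums to products, and $c_j(E) = 0$ for $j > \rank(E)$. We also use two
classical facts about spheres. One is Hopf's theorem that a map $S^k \to S^k$ of
degree zero is null homotopic. The other is that for $n \geq 1$ there is a
bundle $B$ of rank $n$ over $S^{2n}$ with $c_n(B) \neq 0$, the Bott bundle.
(Corollary~4.4 of \cite{Hatcher} gives a bundle with $c_n \neq 0$, and its rank
can be lowered to $n$ by Theorem~9.1.2 of \cite{Husemoller}.) Let $\omega$ be
the fundamental class in $\ch^k(S^k; \Q)$.

\begin{Lemma}\label{L_Sphere}
Let $k = 2n \geq 2$, let $Y \subset X$ be closed, and let
$\eta \in \ch^k(Y; \cU; \Q)$ with $\calD_Y(\cU) \leq k + 1$. Then there is a map
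$f \colon Y \to S^k$ such that $f^*(\omega) = M \eta$ for some integer $M > 0$.
Consequently $\eta^2 = 0$, and there is a bundle $E$ of rank $n$ over $Y$ with
$c(E) = 1 + \lambda \eta$ for some nonzero $\lambda \in \Q$.
\end{Lemma}

\begin{proof}
Refine $\cU$ to a cover of order at most $k + 1$, intersect with $Y$, and take
the nerve $P$. Then $\dim(P) \leq k + 1$, and $\eta$ is the pullback of a class
on $P$ under a canonical map $\varphi \colon Y \to P$. Clearing denominators, we
get $M \eta = \varphi^*([z])$ for an integer valued simplicial $k$-cocycle $z$.

Map the $k$-skeleton of $P$ to $S^k$ by collapsing the $(k-1)$-skeleton to a
point and giving each oriented $k$-simplex $\sigma$ degree $z(\sigma)$. On the
boundary of a $(k+1)$-simplex $\rho$, this map has degree
$z(\partial \rho) = 0$. It therefore extends to $\psi \colon P \to S^k$, and
$\psi^*(\omega) = [z]$. Take $f = \psi \circ \varphi$ and $E = f^*(B)$. The last
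assertions hold because $\omega^2 = 0$ and $c(B) - 1$ is a nonzero multiple of
$\omega$.
\end{proof}

The next lemma is the only place where we compute in the crossed product.

\begin{Lemma}\label{L_Embed}
Let $Y \subset X$ be closed. Let $a \in M_L(C(X))$ be positive, and suppose that
$a|_Y$ is the projection onto a bundle $E$. Let $b \in M_l(C(X))$ be positive
and diagonal. If $a \precsim b$ over $A$, then there is a finite set
$S \subset G$ such that, for all finite $K \subset G$,
\begin{equation}\label{Eq_Embed}
\emb(E_K) \leq \max_{x \in X} \sum_{g \in SK} \rank \bigl( b (T_g x) \bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The algebraic crossed product is dense in $A$. So there is a finite sum
$v = \sum_{s \in S} v_s u_s$, in which each $v_s$ is an $l \times L$ matrix over
$C(X)$, such that $\| v^* b v - a \| < 1$. For $x \in X$, represent $A$ on
$l^2(G)$ by
\[
(\pi_x(f) \xi)(g) = f(T_g x) \xi(g)
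\qquad \text{and} \qquad
(\pi_x(u_s) \xi)(g) = \xi(s^{-1} g),
\]
and apply $\pi_x$ to matrices entrywise.

Let $x \in Y_K$. The fiber of $E_K$ at $x$ consists of the functions
$\xi \colon G \to \C^L$ which vanish off $K$ and satisfy
$\xi(g) \in E_{T_g x}$ for $g \in K$. Such a $\xi$ is fixed by $\pi_x(a)$. If
$\xi \neq 0$, then $\| \pi_x(v^* b v) \xi - \xi \| < \| \xi \|$, so
$\pi_x(b v) \xi \neq 0$. Moreover,
\[
(\pi_x(b v) \xi)(g) = b(T_g x) \sum_{s \in S} v_s(T_g x) \, \xi(s^{-1} g),
\]
which is continuous in $(x, \xi)$ and vanishes for $g \notin SK$. We thus have a
fiberwise injective bundle map $E_K \to Y_K \times \C^J$, with
$J = l \crd(SK)$.

Let $N$ be the right side of~(\ref{Eq_Embed}). Since $b$ is diagonal, each
vector $\pi_x(b v) \xi$ has at most $N$ nonzero coordinates. The Vandermonde
matrix $(j^i)_{0 \leq i < N, \, 1 \leq j \leq J}$ kills no nonzero vector of
this kind. Composing with it embeds $E_K$ in $Y_K \times \C^N$.
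\end{proof}

\begin{Prop}\label{P_Bound}
Let $E$ be a bundle of rank $n \geq 1$ over a closed set $Y \subset X$. Let $m$
be an integer and let $d > m$. Suppose that arbitrarily invariant sets $F$ have
subsets $K$ with $\emb(E_K) > d \crd(F)$. Then $\rc(A) \geq m - n$. If $T$ is
minimal, then $\rc(A) > m - n$.
\end{Prop}

\begin{proof}
Since $\rc(A) \geq 0$, we may assume that $m \geq n$. Realize $E$ by a
projection in $M_L(C(Y))$ with $L > n$, and extend it to a selfadjoint
$a_0 \in M_L(C(X))$. Let $\nu(x)$ be the $(n+1)$-st largest eigenvalue of
$a_0(x)$, counted with multiplicity. Then $\nu$ is continuous and vanishes on
$Y$. So $a = (a_0 - \nu)_+$ restricts on $Y$ to the projection onto $E$, and has
rank at most $n$ everywhere.

A tracial state $\tau$ on $A$ restricts to an invariant probability measure
$\mu$ on $X$, and $d_{\tau}(b) = \int \rank (b(x)) \, d\mu(x)$ for positive
$b \in M_{\infty}(C(X))$. In particular, $d_{\tau}(a) \leq n$ and
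$d_{\tau}(1_m) = m$. If $a \precsim 1_m$, then Lemma~\ref{L_Embed} gives a finite
set $S$ such that
\[
d \crd(F) < m \crd(SF)
\]
for arbitrarily invariant $F$. As $d > m$, this contradicts~(\ref{Eq_Folner}).
Hence $a \not\precsim 1_m$, and $\rc(A) \geq m - n$.

Now let $T$ be minimal. Since $d > n$, some $E_K$ is nontrivial, so $X$ is
infinite. By minimality, so is every orbit. We can therefore choose a finite set
$W \subset G$ with $m + 1 / \crd(W) < d$, and a nonempty open set $U \subset X$
whose translates $T_w(U)$, for $w \in W$, are disjoint. Choose
$h \in C(X)_+$ with $\{ h > 0 \} = U$, and set $b = 1_m \oplus h$.

Suppose that $a \precsim b$, and take $S$ from Lemma~\ref{L_Embed}. For
$x \in X$, let $V = \{ g \in SF \mid T_g x \in U \}$. The sets $wV$, for
$w \in W$, are disjoint subsets of $WSF$, because $T_g x \in T_w(U)$ when
$g \in wV$. So $\crd(V) \leq \crd(WSF) / \crd(W)$, and~(\ref{Eq_Embed}) gives
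\[
d \crd(F) < m \crd(SF) + \frac{\crd(WSF)}{\crd(W)}
\]
for arbitrarily invariant $F$. This again contradicts~(\ref{Eq_Folner}), so
$a \not\precsim b$. By minimality, $X$ is covered by some finite number $q$ of
translates of $U$. Thus $d_{\tau}(b) = m + \mu(U) \geq m + 1/q$ for all $\tau$,
and $\rc(A) \geq m - n + 1/q$.
\end{proof}

The main theorem now follows from one Chern class computation.

\begin{Thm}[Theorem~3.3 of \cite{HP}]\label{T_Main}
Let $T$ be any action of a countable amenable group $G$ on a compact metrizable
space $X$. For even $k \geq 0$, let $m$ be the greatest integer less than
$\mcid_k(T; \Q)$. Then
\[
\rc (C(X) \rtimes_T G) \geq m - k/2.
\]
The inequality is strict if $T$ is minimal, and in particular if
$C(X) \rtimes_T G$ is simple.
\end{Thm}

\begin{proof}
If $m < 0$ there is nothing to prove. Otherwise there is a $k$-admissible number
$d > m$, and $k = 2n \geq 2$. Take $Y$ and $\eta$ as in
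Definition~\ref{D_mcid}, and $E$ and $\lambda$ as in Lemma~\ref{L_Sphere}.

Let $K \subset F$ satisfy~(\ref{Eq_Indep}). Embed $E_K$ in a trivial bundle of
rank $\emb(E_K)$, and let $Q$ be its orthogonal complement. Since
$\eta_g^2 = 0$,
\begin{equation}\label{Eq_Chern}
c(Q) = \prod_{g \in K} (1 + \lambda \eta_g)^{-1}
     = \prod_{g \in K} (1 - \lambda \eta_g).
\end{equation}
The component of degree $k \crd(K)$ is a nonzero multiple of
$\prod_{g \in K} \eta_g$. So $\rank(Q) \geq n \crd(K)$, and
\[
\emb(E_K) = n \crd(K) + \rank(Q) \geq k \crd(K) > d \crd(F).
\]
Now apply Proposition~\ref{P_Bound}. Simplicity implies minimality because a
nonempty proper closed invariant set gives a nontrivial quotient of $A$.
\end{proof}

\begin{Rmk}
In \cite{HP}, the strict inequality is deduced from Proposition~6.3 of
\cite{Toms} and the failure of comparison at $r = m - k/2$. When $Y = X$, the
pair $(a, 1_m)$ used there satisfies $d_{\tau}(a) + r = d_{\tau}(1_m)$, so it
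does not by itself witness that failure. The summand $h$ above supplies the
missing room.
\end{Rmk}

\section{Symmetric mean cohomological independence dimension}\label{S_Symm}

The invariant $\smcid_k(T; \Q)$ (Definition~4.2 of \cite{HP}) is obtained from
Definition~\ref{D_mcid} by requiring $Y = X$ and replacing~(\ref{Eq_Indep}) with
the condition that, for some $r \leq \crd(F)$,
\begin{equation}\label{Eq_Symm}
\sigma_r \bigl( (\eta_g)_{g \in F} \bigr) \neq 0
\qquad \text{and} \qquad
k r > d \crd(F).
\end{equation}
Here $\sigma_r$ is the $r$-th elementary symmetric polynomial.

\begin{Thm}[Theorem~4.5 of \cite{HP}]
Let $m$ be the greatest integer less than $\frac12 \smcid_k(T; \Q)$. Then
$\rc(A) \geq m$, with strict inequality if $T$ is minimal.
\end{Thm}

\begin{proof}
We may assume that $m \geq 0$, so that $k = 2n \geq 2$. Choose $d > 2m$ and
$\eta$ such that~(\ref{Eq_Symm}) holds for arbitrarily invariant $F$, and take
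$E$ from Lemma~\ref{L_Sphere}. With $K = F$, equation~(\ref{Eq_Chern}) gives
$c_{nr}(Q) = (-\lambda)^r \sigma_r \bigl( (\eta_g)_{g \in F} \bigr) \neq 0$.
Hence
\[
\emb(E_F) \geq n \crd(F) + n r > (n + d/2) \crd(F).
\]
Apply Proposition~\ref{P_Bound} with $n + m$ and $n + d/2$ in place of $m$
and~$d$.
\end{proof}

\section{Lower bounds from line bundles}\label{S_Line}

The loss $k/2$ in Theorem~\ref{T_Main} is the rank of $E$. It can be reduced to
$1$, at the price of halving the main term, by using a line bundle over a
product of $2$-spheres inside $S^k$. Bundles over such products go back to
\cite{Villadsen}, and a torus inside a cube plays a similar part in \cite{OAI}.

\begin{Thm}\label{T_Line}
Let $m$ be an integer less than $\frac12 \mcid(T; \Q)$. Then
$\rc(A) \geq m - 1$, with strict inequality if $T$ is minimal. In particular,
$\rc(A) \geq \frac12 \mcid(T; \Q) - 2$.
\end{Thm}

\begin{proof}
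We may assume that $m \geq 1$. Choose $k = 2n$ and a $k$-admissible number
$d > 2m$; then $n \geq 2$. Take $Y$ and $\eta$ as in Definition~\ref{D_mcid},
and $f$ as in Lemma~\ref{L_Sphere}.

Let $Z = (S^2)^{n-1}$. Since $S^2 \times \R$ is homeomorphic to an open subset
of $\R^3$, induction identifies $Z \times \R^2$ with an open subset of
$\R^{2n} \subset S^k$. Let $D \subset S^k$ and $O \subset D$ be the products of
$Z$ with the closed and the open unit disk. Let $H$ be the tensor product of the
pullbacks to $D$ of the $n - 1$ Hopf bundles, and put $\beta = c_1(H)$. Then
$\beta^n = 0$, and $\beta^{n-1}$ generates $\ch^{2n-2}(D; \Q)$. Over
$Y' = f^{-1}(D)$, set $E = f^*(H)$ and $\zeta = f^*(\beta)$.

Let $K \subset F$ satisfy~(\ref{Eq_Indep}). We claim that
$\prod_{g \in K} \zeta_g^{n-1} \neq 0$ on $Y'_K$. Define
$\Phi \colon Y_K \to (S^k)^K$ by $\Phi(x) = (f(T_g x))_{g \in K}$, so that
$\Phi^{-1}(D^K) = Y'_K$. The top class $\omega^{\times K}$ is the extension by
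zero of a compactly supported class on the open set
$O^K \cong Z^K \times \R^{2 \crd(K)}$. By the K{\"u}nneth formula, this class has
the form $\gamma \theta$, where $\gamma = (\beta^{n-1})^{\times K}$ and $\theta$
has compact support in $O^K$. The map $\Phi^{-1}(O^K) \to O^K$ is proper, so
$\Phi^*(\omega^{\times K})$ is the extension by zero of
$\Phi^*(\gamma) \Phi^*(\theta)$. But $\Phi^*(\omega^{\times K})$ is a nonzero
multiple of $\prod_{g \in K} \eta_g$. Hence
$\Phi^*(\gamma) = \prod_{g \in K} \zeta_g^{n-1}$ is nonzero, as claimed.

If $Q$ is a complement of $E_K$ in a trivial bundle, then
$c(Q) = \prod_{g \in K} \sum_{j=0}^{n-1} (-\zeta_g)^j$. By the claim,
$\rank(Q) \geq (n-1) \crd(K)$. So
$\emb(E_K) \geq n \crd(K) > (d/2) \crd(F)$, and Proposition~\ref{P_Bound}
applies to the line bundle $E$.
\end{proof}

\section{Concluding remarks}\label{S_CR}

Question~5.1 of \cite{HP} asks, among other things, whether
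$\rc(A) \geq \frac12 \mcid(T; \Q)$ for topologically free minimal actions. The
answer is yes for the actions covered by \cite{OAI} and \cite{EN26}.
Theorem~\ref{T_Line} gives this inequality up to an additive constant, with no
hypothesis on the action. Our argument does not remove the constant.

\begin{Question}
Is $\rc (C(X) \rtimes_T G) \geq \frac12 \mcid(T; \Q)$ for every action of an
infinite countable amenable group on a compact metrizable space?
\end{Question}

\end{document}
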